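\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\enq}{\mathtt{enq}}
\newcommand{\deq}{\mathtt{deq}}
\newcommand{\NULL}{\ensuremath{\mathtt{NULL}}}
\newcommand{\FULL}{\ensuremath{\mathtt{FULL}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Alive}{\mathit{Alive}}
\newcommand{\Over}{\mathit{Over}}
\newcommand{\VFresh}{\textsf{VFresh}}
\newcommand{\VRepet}{\textsf{VRepet}}
\newcommand{\VOrd}{\textsf{VOrd}}
\newcommand{\VWit}{\textsf{VWit}}
\newcommand{\VCap}{\textsf{VCap}}
\newcommand{\cF}{\textsf{Full}}
\newcommand{\cN}{\textsf{Null}}
\newcommand{\cP}{\textsf{Pend}}

\title{Aspect-Oriented Linearizability Proofs\\ for Relaxed and Bounded Queues}
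\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Henzinger, Sezgin and Vafeiadis showed that a complete history of an unbounded FIFO queue is linearizable exactly when it avoids four simple violations. Many concurrent queues fall outside this theorem, because they have a finite capacity, or let a dequeue skip some of the oldest elements, or both.

We extend the theorem to every capacity and every degree of out-of-order relaxation. Two of the violations acquire a threshold, and one counting violation is added. The absence of all five is necessary and sufficient for linearizability, and can be checked in polynomial time. We also show where this ends. With the parameters in the input, the problem becomes NP-complete if enqueues may report that the queue is full, if emptiness may be relaxed further than order, or if a bounded queue has pending dequeues.
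\end{abstract}

\section{Introduction}

A concurrent queue is linearizable~\cite{HW} if each of its executions can be explained by a sequential one that keeps the order of non-overlapping calls. Constructing that sequential execution is often the hard part of a correctness proof, since the right order of two calls may depend on what happens much later.

Chakraborty et al.~\cite{CHSV} proved that the construction can be avoided. A history without pending calls is linearizable if and only if it invents no value, returns no value twice, returns no two values in the wrong order, and never wrongly reports emptiness. These four \emph{aspects} can be verified separately. The same kind of characterization underlies later decision procedures~\cite{BEEH} and monitors~\cite{AGJKM,LM25}.

These queue results are about the unbounded, strictly FIFO specification. Ring buffers and channels, however, hold at most $K$ elements and make further producers wait. Scalable queues reduce contention by allowing a dequeue to skip up to $k$ older elements~\cite{AKY,HKPSS,KLP}. This paper asks what the aspects of such queues are.

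\subsection*{A Queue of Capacity Two}

The obvious guess for capacity is to forbid an instant at which more than $K$ values are certainly in the queue. This is not enough. Let one thread execute
\begin{equation}\label{eq:example}
\enq(1)\cdot\enq(2)\cdot\deq(1)\cdot\enq(3)\cdot\deq(2)\cdot\deq(3),
\end{equation}
and let two other threads execute $\enq(v)$ and $\deq(v)$, each overlapping exactly the middle four calls. The history is linearizable as an unbounded FIFO queue, and at no instant are three values certainly present. Yet $v$ must stand behind $1$ and ahead of $3$. If it stands ahead of $2$, it shares the queue with $1$ and $2$. Otherwise it shares the queue with $2$ and $3$. Capacity two is exceeded at one of two moments, and neither moment alone shows it.

Order and capacity also interact. If a dequeue may skip one element, then $v$ can enter and leave right after $\enq(1)$, and capacity two suffices.

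\subsection*{Our Contribution}

We consider the queue $\Q(k,j,K)$ of capacity $K\le\infty$, in which a dequeue may skip $k$ elements and may report emptiness when at most $j$ elements are present. For all $j\le k<K$, we prove that a complete history with distinct enqueued values is linearizable if and only if
\begin{enumerate}
\item no dequeue invents a value;
\item no value is dequeued twice;
\item no dequeue is forced by the real-time order to skip $k+1$ values;
\item no dequeue reports emptiness although, at each of its instants, $j+1$ values are certainly present; and
\item there is no set of moments over which the queue is forced to hold more than $K$ values \emph{on average}.
\end{enumerate}
This is Theorem~\ref{thm:main}. The theorem of~\cite{CHSV} is the case $k=j=0$, $K=\infty$. The conditions can be checked in time $O(n^2\log n)$, and in time $O(n\log n)$ if $K=\infty$, whatever the parameters and the number of threads. For $K=\infty$ pending calls can be allowed as well.

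One would like the same for ring buffers that answer ``full'' instead of waiting, for $j>k$, and for bounded queues with pending dequeues. Theorem~\ref{thm:hard} shows that each of these three extensions, on its own, is NP-complete. Unless $\mathrm{NP}=\mathrm{coNP}$, none of them has violations that can be verified in polynomial time uniformly in the parameters.

\subsection*{Paper Outline}

Section~\ref{sec:back} fixes the definitions, and Section~\ref{sec:place} recasts linearizations as placements of points in the plane. Section~\ref{sec:cond} states the violations and proves the characterization. Section~\ref{sec:hw} applies it to a relaxed Herlihy--Wing queue, and Section~\ref{sec:check} deals with algorithms. Section~\ref{sec:hard} contains the hardness results. Related work and open questions follow in Sections~\ref{sec:related} and~\ref{sec:concl}.

\section{Technical Background}\label{sec:back}

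\subsection*{Behaviors}

Let $k,j\in\mathbb N$ and $K\in\mathbb N\cup\{\infty\}$ with $k<K$. The states of $\Q(k,j,K)$ are finite sequences of values, the initial state is empty, and the transitions are
\[
q\xrightarrow{\enq(v)}q\cdot v\ \text{ if }|q|<K,\qquad
q\cdot v\cdot q'\xrightarrow{\deq(v)}q\cdot q'\ \text{ if }|q|\le k,\qquad
q\xrightarrow{\deq(\NULL)}q\ \text{ if }|q|\le j.
\]
Here \NULL\ is not a value. Allowing $k\ge K$ would add no transitions between reachable states. A \emph{behavior} is a sequence of events, and it is \emph{legal} if it labels a run from the initial state.

Thus $\Q(0,0,K)$ is the blocking bounded buffer. The queue $\Q(k,k,\infty)$ is the out-of-order relaxation of~\cite{HKPSS}, up to the indexing of $k$, and $\Q(k,0,\infty)$ is its variant with an exact emptiness check. We write $\Q^{\mathrm{full}}(k,j,K)$ for the queue in which, in addition, an enqueue may return \FULL\ and leave the state $q$ unchanged when $|q|=K$.

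\subsection*{Histories and Linearizability}

A \emph{history} is a finite sequence of \emph{actions}, namely invocations and responses of events, in which each response follows its invocation. An event without a response is \emph{pending}, and a history with no pending event is \emph{complete}. A \emph{completion} appends responses for some pending events and deletes the others. We write $e\prec e'$ if $e$ responds before $e'$ is invoked. A history is \emph{linearizable} if the events of some completion can be arranged in a legal behavior that respects $\prec$.

An \emph{implementation} is a set of histories, and it is linearizable if all of them are. It is \emph{completable} if it contains a completion of each of its histories. This holds for non-blocking implementations and, more generally, for the purely-blocking ones of~\cite{CHSV}.

A history is \emph{differentiated} if no value is enqueued twice. As in~\cite{CHSV}, we state the violations for such histories. An implementation is \emph{data independent}~\cite{Wolper} if it is closed under arbitrary renamings of values and each of its histories is a renaming of one of its differentiated histories.

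\subsection*{Instants and Windows}

Let $h$ be a complete history with $n$ actions. \emph{Instant} $g\in\{0,\dots,n\}$ is the moment after the first $g$ actions, and \emph{step} $t\in\{1,\dots,n\}$ leads from instant $t-1$ to instant $t$. An event invoked by action $p$ and responding by action $q$ has the \emph{window} $[p,q-1]$ of instants. So $e\prec e'$ iff the window of $e$ lies entirely before that of $e'$.

A pair $(x,y)$ \emph{covers} step $t$ if $x<t\le y$. It \emph{contains} $(x',y')$ if $x\le x'$ and $y'\le y$, and it \emph{encloses} $(x',y')$ if both inequalities are strict.

\section{Alternative Characterization of Linearizable Histories}\label{sec:place}

Call a complete differentiated history \emph{matched} if it has neither of the first two violations of~\cite{CHSV}:
\begin{description}
\item[(\VFresh)] Some $\deq(v)$ occurs, and either $\enq(v)$ does not occur or $\deq(v)\prec\enq(v)$.
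\item[(\VRepet)] Two dequeues return the same value.
\end{description}
In a matched history, let $[a_v,b_v]$ be the window of $\enq(v)$ and $[c_v,d_v]$ the window of $\deq(v)$. If $v$ is never dequeued, put $c_v=d_v=n$; no window of an event contains this instant. The \emph{box} of $v$ is $[a_v,b_v]\times[c_v,d_v]$.

\begin{defi}
A \emph{placement} assigns to each value $v$ a pair $(x_v,y_v)$ in its box with $x_v\le y_v$, and to each \NULL\ dequeue $e$ an instant $z_e$ in its window. Let $\Over(x,y)$ be the set of values whose pair encloses $(x,y)$. The placement is \emph{valid} if
\begin{enumerate}
\item[(i)] $|\Over(x_v,y_v)|\le k$ for every value $v$;
\item[(ii)] $|\Over(z_e,z_e)|\le j$ for every \NULL\ dequeue $e$; and
\item[(iii)] every step is covered by the pairs of at most $K$ values.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:place}
A matched history is linearizable with respect to $\Q(k,j,K)$ iff it has a valid placement.
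\end{lem}

\begin{proof}
($\Rightarrow$) Take a legal behavior respecting $\prec$. Give its $i$th event the largest left end among the windows of its first $i$ events. This instant lies in the window of the $i$th event, which would otherwise precede an earlier event under $\prec$. The instants are nondecreasing along the behavior. With $y_v=n$ for values that are never dequeued, they form a placement.

If $v$ is dequeued, all values of $\Over(x_v,y_v)$ stand ahead of it at that moment. If it is not, that set is empty. All values of $\Over(z_e,z_e)$ are present at $e$. The values covering step $t$ are exactly those present after the events with instants below $t$. Hence (i)--(iii) hold.

($\Leftarrow$) For $g=0,\dots,n-1$, list the events placed at $g$ in four phases:
\begin{enumerate}
\item the dequeues of the values with $x_v<g=y_v$, in the order in which they were enqueued;
\item the \NULL\ dequeues;
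\item $\enq(v)\cdot\deq(v)$ for each value with $x_v=g=y_v$;
\item the enqueues of the values with $x_v=g<y_v$, by nondecreasing $y_v$.
\end{enumerate}
Every event is placed in its window, so the resulting behavior respects $\prec$.

Suppose $u$ stands ahead of $v$ when $v$ is dequeued in phase~1. Then $x_u\le x_v$, and $y_u>y_v$ by the order of that phase. The order of phase~4 excludes $x_u=x_v$. So $u\in\Over(x_v,y_v)$, and the dequeue is legal by (i). After phase~1 the queue holds exactly $\Over(g,g)$. Phase~2 is therefore legal by (ii), and phase~3 by (i) and $k<K$. In phase~4 the queue grows to the set of values covering step $g+1$, which is legal by (iii).
\end{proof}

\section{Conditions for Relaxed and Bounded Queue Linearizability}\label{sec:cond}

\subsection*{The Violations}

Fix a matched history and define
\[
\Alive(x,y)=\{u\mid b_u<x\text{ and }y<c_u\}.
\]
These are the values whose enqueue has responded by instant $x$ and whose dequeue, if any, has not been invoked by instant $y<n$. In every placement, $\Alive(x,y)\subseteq\Over(x,y)$. The next two violations reduce to those of~\cite{CHSV} when $k=j=0$.
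\begin{description}
\item[(\VOrd)] Some value $v$ has $|\Alive(a_v,d_v)|>k$. That is, $v$ is dequeued, and there are $k+1$ values $u$ such that $\enq(u)\prec\enq(v)$ and either $u$ is never dequeued or $\deq(v)\prec\deq(u)$.
\item[(\VWit)] Some \NULL\ dequeue has $|\Alive(z,z)|>j$ at every instant $z$ of its window.
\end{description}

Call $(x,y)$ \emph{admissible} if $0\le x\le y\le n$ and $|\Alive(x,y)|\le k$. A pair of instants that contains an admissible pair is itself admissible. A \emph{stay} of $v$ is an admissible pair in its box. Stays are the periods that $v$ can spend in the queue without being forced to skip too many values. In the absence of \VOrd, every value has the stay $(a_v,d_v)$, so for a set $T$ of steps we can define
\[
w_v(T)=\min\bigl\{\,|\{t\in T\mid x<t\le y\}|\ \bigm|\ (x,y)\text{ is a stay of }v\,\bigr\}.
\]
\begin{description}
\item[(\VCap)] $K$ is finite, and some set $T$ of steps has $\sum_v w_v(T)>K\,|T|$.
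\end{description}

For the history~\eqref{eq:example} with $k=0$, let $T$ consist of the responses of $\enq(2)$ and $\enq(3)$. The values $1,2,3$ have weights $1,2,1$. If a pair $(x,y)$ with $x\le y$ in the box of $v$ covers neither step, then $\Alive(x,y)$ contains one of $1,2,3$. So $w_v(T)\ge1$, and the total is at least $5>2|T|$.

\subsection*{Necessary and Sufficient Conditions for Complete Histories}

Each violation treats the choices for different values as independent, whereas in a placement any two values may interfere. The key observation is that all values that have a real choice can be put on one monotone path, where they do not enclose one another.

Define the \emph{frontier} $\Gamma$ as the set of admissible pairs $(x,y)$ for which $(x+1,y-1)$ is not admissible. Call $v$ \emph{pinned} if $(b_v,c_v)$ is admissible, and \emph{floating} otherwise.

\begin{lem}\label{lem:frontier}\leavevmode
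\begin{enumerate}
\item No pair in $\Gamma$ encloses an admissible pair.
\item $\Gamma$ is a path from $(0,0)$ to $(n,n)$, each move of which increases one coordinate by one.
\item Every stay of a pinned value $v$ contains the stay $(b_v,c_v)$. Every stay of a floating value contains a stay of that value lying in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $(x,y)$ encloses an admissible pair, then $(x+1,y-1)$ contains that pair and is admissible.

(2) Let $0\le s\le2n$. The outermost pair of instants with $x+y=s$ has $x=0$ or $y=n$, so it is admissible. The admissible pairs with this sum form an outer segment, and its innermost member is the only one in $\Gamma$. By (1), any two pairs in $\Gamma$ are comparable coordinatewise. Hence the pairs for $s$ and $s+1$ differ by a unit move.

(3) Every pair in the box of $v$ contains $(b_v,c_v)$, which proves the first claim. Let $v$ be floating, and let $(x,y)$ be a minimal stay of $v$ contained in the given one. Since $(x,y)\ne(b_v,c_v)$, one of $(x+1,y)$ and $(x,y-1)$ lies in the box. By minimality that pair is not admissible. It contains $(x+1,y-1)$, which is therefore not admissible either.
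\end{proof}

Along the frontier, capacity becomes a problem about intervals. We solve it by a standard combination of Hall's theorem and difference constraints.

\begin{lem}\label{lem:intervals}
Let $(I_v)_v$ and $(A_t)_t$ be finite families of nonempty intervals of $\{1,\dots,m\}$, and let $K_t$ be integers. Suppose that every set $T$ of indices satisfies
\begin{equation}\label{eq:dual}
\sum_v\ \min_{p\in I_v}|\{t\in T\mid p\in A_t\}|\ \le\ \sum_{t\in T}K_t .
\end{equation}
Then there are points $p_v\in I_v$ such that $|\{v\mid p_v\in A_t\}|\le K_t$ for every $t$.
\end{lem}

\begin{proof}
Build a directed multigraph on $\{0,\dots,m\}$. For each interval $[l,r]$, add a \emph{forward} edge $l-1\to r$ of weight $\omega(l,r)=|\{v\mid I_v\subseteq[l,r]\}|$. For each $t$, with $A_t=[l,r]$, add a \emph{backward} edge $r\to l-1$ of weight $-K_t$.

Consider a simple cycle, and let $T$ index its backward edges. The cycle crosses the cut between $p-1$ and $p$ equally often in both directions. So exactly $|\{t\in T\mid p\in A_t\}|$ of its forward edges have an interval containing $p$. It follows that each $v$ contributes at most $\min_{p\in I_v}|\{t\in T\mid p\in A_t\}|$ to the weight of the forward edges. By~\eqref{eq:dual}, the cycle has weight at most zero.

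Let $\varphi(p)$ be the largest weight of a walk ending at $p$, which is thus a finite integer. Along every edge, $\varphi$ increases by at least the weight of the edge. Put $\varphi(p)-\varphi(p-1)\ge0$ seats at each point $p$. Every interval $[l,r]$ then has at least $\omega(l,r)$ seats, and $A_t$ has at most $K_t$.

The union of any subfamily of the $I_v$ splits into maximal intervals, and each member of the subfamily lies in one of them. The union therefore has at least as many seats as the subfamily has members. By Hall's theorem, every $v$ can be given its own seat in $I_v$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $j\le k<K\le\infty$. A complete differentiated history is linearizable with respect to $\Q(k,j,K)$ iff it has none of the violations \VFresh, \VRepet, \VOrd, \VWit\ and \VCap.
\end{thm}

\begin{proof}
($\Rightarrow$) A linearizable history is clearly matched, so it has a valid placement by Lemma~\ref{lem:place}. Recall that $\Alive\subseteq\Over$. By (i), each $(x_v,y_v)$ is a stay. It is contained in $(a_v,d_v)$, so there is no \VOrd. By (ii), there is no \VWit. By (iii), for finite $K$,
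\[
\sum_v w_v(T)\le\sum_{t\in T}|\{v\mid x_v<t\le y_v\}|\le K|T|.
\]

($\Leftarrow$) Number the pairs of $\Gamma$ along the path. For a floating value $v$, let $I_v$ be the part of $\Gamma$ in the box of $v$. For a step $t$, let $A_t$ be the set of pairs in $\Gamma$ that cover $t$. Both are intervals of the path, because both coordinates are monotone along it. The set $I_v$ is nonempty by Lemma~\ref{lem:frontier}(3), since $v$ has a stay. The set $A_t$ contains the first pair of the path with $y=t$.

Place every pinned value at $(b_v,c_v)$ and every floating value anywhere in $I_v$. Place every \NULL\ dequeue $e$ at an instant $z_e$ of its window with $|\Alive(z_e,z_e)|\le j$. By Lemma~\ref{lem:frontier}(1), no floating value encloses an admissible pair. A pinned value encloses $(x,y)$ only if it belongs to $\Alive(x,y)$. Therefore
\[
\Over(x,y)=\Alive(x,y)\qquad\text{for every admissible }(x,y).
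\]
All pairs $(x_v,y_v)$ are admissible, and so are the pairs $(z_e,z_e)$ because $j\le k$. Hence (i) and (ii) hold, however the points in the $I_v$ are chosen. For $K=\infty$, Lemma~\ref{lem:place} finishes the proof.

For finite $K$, let $K_t$ be $K$ minus the number of pinned values that cover $t$. By Lemma~\ref{lem:frontier}(3),
\[
w_v(T)=\begin{cases}
|\{t\in T\mid b_v<t\le c_v\}| & \text{if $v$ is pinned,}\\
\min_{p\in I_v}|\{t\in T\mid p\in A_t\}| & \text{if $v$ is floating.}
\end{cases}
\]
So the absence of \VCap\ is exactly~\eqref{eq:dual} for the floating values. Lemma~\ref{lem:intervals} provides points that also satisfy (iii), and Lemma~\ref{lem:place} applies.
\end{proof}

The size of $T$ cannot be bounded, even for $k=0$ and $K=2$. Lengthen~\eqref{eq:example} to
\[
\enq(1)\cdot\enq(2)\cdot\deq(1)\cdots\enq(m)\cdot\deq(m-1)\cdot\deq(m),
\]
with both calls on $v$ overlapping all but the first and the last call. As before, this history is not linearizable. For each $i<m$, the value $v$ has a stay that covers only the response of $\enq(i+1)$ and the invocation of $\deq(i)$. The other values cover each step at most twice. So a violating $T$ must meet all these $m-1$ disjoint sets of steps.

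The hypothesis $j\le k$ is needed too: the statement fails whenever $k<j<K$. Let one thread enqueue $1,\dots,j$, perform two \NULL\ dequeues, and dequeue $1,\dots,j$. Let $\enq(v)$ be invoked first of all and $\deq(v)$ respond last of all. Let the response of $\enq(v)$ and the invocation of $\deq(v)$ fall between the \NULL\ dequeues. There is no \VWit. The history is linearizable with respect to $\Q(k,j+1,K)$, and the direction ($\Rightarrow$) did not use $j\le k$, so there is no other violation. For $\Q(k,j,K)$, however, $v$ would have to enter and leave between the \NULL\ dequeues, skipping $j>k$ values.

\subsection*{Necessary and Sufficient Conditions for Implementations}

Let $h$ be a differentiated history, possibly incomplete. An \emph{orphan} is a value whose enqueue has responded and which no completed dequeue returns. Order the orphans by the responses of their enqueues, and the pending dequeues by their invocations. The \emph{canonical completion} $\hat h$ lets the $i$th pending dequeue return the $i$th orphan whenever both exist. It also completes each pending enqueue whose value is returned in $h$, and it deletes all other pending events.

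\begin{thm}\label{thm:pending}
Let $j\le k<K$, and suppose that $K=\infty$ or that $h$ has no pending dequeue. Then $h$ is linearizable with respect to $\Q(k,j,K)$ iff $\hat h$ has none of the five violations.
\end{thm}

\begin{proof}
($\Leftarrow$) This follows from Theorem~\ref{thm:main}.

($\Rightarrow$) Let $h'$ be a linearizable completion. A legal behavior stays legal when we delete a \NULL\ dequeue or all events of one value. So we may assume that $h'$ has the same enqueues as $\hat h$, and that each dequeue it completes returns an orphan. If $h$ has no pending dequeue, then $h'$ and $\hat h$ have the same events and the same order $\prec$, and Theorem~\ref{thm:main} applies.

Now let $K=\infty$. Since $h'$ is matched, so is $\hat h$. For prefixes $p,p'$ of $h$, count the values whose enqueue responds in $p$ and whose dequeue is not invoked in $p'$. Values that are not orphans contribute equally in $h'$ and in $\hat h$. Suppose that $U$ enqueues of orphans respond in $p$, and that $P$ of the pending dequeues of $h$ are invoked in $p'$. Then the orphans contribute at least $\max(0,U-P)$ in $h'$, and exactly that number in $\hat h$. Hence a \VOrd\ or \VWit\ violation of $\hat h$ by a dequeue completed in $h$ would also be a violation of $h'$.

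Finally, consider a dequeue completed only in $\hat h$, returning the orphan $v$. It precedes no event. Every $u$ with $\enq(u)\prec\enq(v)$ is dequeued in $\hat h$, being either no orphan or an earlier one. So this dequeue causes no \VOrd.
\end{proof}

\begin{cor}\label{cor:impl}
Let $j\le k<K$, and let $H$ be an implementation that is data independent or has only differentiated histories.
\begin{enumerate}
\item If $H$ is completable, it is linearizable with respect to $\Q(k,j,K)$ iff none of its complete differentiated histories has a violation.
\item If $K=\infty$, then $H$, completable or not, is linearizable iff $\hat h$ has no violation for every differentiated $h\in H$.
\end{enumerate}
\end{cor}

\begin{proof}
Renaming preserves legal behaviors, and a history with a linearizable completion is linearizable. Apply Theorems~\ref{thm:main} and~\ref{thm:pending}.
\end{proof}

\section{Manually Verifying a Relaxed Herlihy--Wing Queue}\label{sec:hw}

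The queue of Herlihy and Wing~\cite{HW} uses an unbounded array, initially all \NULL, and a counter $\mathit{back}$. An enqueue reserves a cell by atomically incrementing $\mathit{back}$, and then writes its value there. A dequeue works in passes. In each pass it reads $\mathit{back}$ and swaps \NULL\ into the reserved cells from left to right, returning the first value it obtains.

All dequeues thus compete for the same cell. To spread them out, let a pass visit the cells in \emph{any} order in which, at each visit, at most $k$ cells further left have not yet been visited in that pass. For example, it may scan consecutive blocks of $k+1$ cells, each in random order.

\begin{prop}
This implementation is linearizable with respect to $\Q(k,0,\infty)$.
\end{prop}

\begin{proof}
The implementation is data independent. It is completable: a pending dequeue that has obtained no value has not changed the memory and can be erased, and every other pending call can finish on its own. We use Corollary~\ref{cor:impl}(1).

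A value enters the array once, through its enqueue, and the swap that obtains it also removes it. This excludes \VFresh\ and \VRepet. No dequeue returns \NULL\ and $K=\infty$, so only \VOrd\ remains.

Let $u\in\Alive(a_v,d_v)$. Then $u$ was written before $\enq(v)$ began, in a cell to the left of the cell of $v$, and it stays there until $\deq(v)$ responds. The last pass of $\deq(v)$ read $\mathit{back}$ after $\enq(v)$ incremented it. This pass did not visit the cell of $u$, or it would have returned $u$. So there are at most $k$ such values $u$.
\end{proof}

\section{Checking the Conditions}\label{sec:check}

\subsection*{Checking a History}

\begin{thm}
Under the hypotheses of Theorem~\ref{thm:pending}, linearizability of a history with $n$ actions can be decided in time $O(n^2\log n)$, and in time $O(n\log n)$ if $K=\infty$. The bounds do not depend on $k$, $j$ or $K$.
\end{thm}

\begin{proof}
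Form $\hat h$ and check that it is matched, by sorting. Sweep $x$ upwards, keeping the numbers $c_u$ with $b_u<x$ in a search tree that answers rank queries. This gives all $|\Alive(a_v,d_v)|$ and all $|\Alive(z,z)|$ in time $O(n\log n)$. It decides \VOrd\ and, with prefix counts of the instants where $|\Alive(z,z)|\le j$, also \VWit.

For finite $K$, tabulate $|\Alive|$ and compute $\Gamma$, $I_v$, $A_t$ and $K_t$ in time $O(n^2)$. By the proofs of Lemma~\ref{lem:intervals} and Theorem~\ref{thm:main}, a positive cycle in the graph of that lemma yields \VCap, and without one the history is linearizable. The Bellman--Ford algorithm decides this in $O(n)$ rounds. Each round relaxes $n$ backward edges and computes $\max_{l\le r}(\varphi(l-1)+\omega(l,r))$ for every $r$, where $\varphi$ is the previous estimate. As $r$ increases, an interval $I_v=[l_v,r]$ adds one to the terms with $l\le l_v$. A segment tree with range addition and range maximum thus performs a round in time $O(n\log n)$.
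\end{proof}

The theorem also measures how relaxed an execution was. If a matched history has no \VWit\ for $j=0$, the least $k$ for which it is linearizable with respect to $\Q(k,0,\infty)$ is exactly $\max_v|\Alive(a_v,d_v)|$.

\subsection*{Checking an Implementation}

The violations \VFresh\ and \VRepet\ are unchanged, so they can be checked as in~\cite{CHSV,BEEH}. For \VOrd\ and \VWit, three data values suffice. Define the \emph{balance} of a complete history at an instant as the number of events $\enq(1)$ that have responded minus the number of events $\deq(1)$ that have been invoked.

\begin{prop}
Let $H$ be a data-independent implementation whose complete differentiated histories are all matched.
\begin{enumerate}
\item One of them has \VOrd\ iff $H$ has a complete history over $\{0,1,2\}$ in which there is a single $\enq(2)$, it is preceded by $k+1$ events $\enq(1)$, and some $\deq(2)$ precedes every $\deq(1)$.
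\item One of them has \VWit\ iff $H$ has a complete history over $\{0,1\}$ whose balance always lies in $[0,2j+2]$ and exceeds $j$ throughout the window of some \NULL\ dequeue.
\end{enumerate}
\end{prop}

\begin{proof}
($\Leftarrow$) Pass to a differentiated history of which the given one is a renaming. In (1) it has \VOrd\ by definition. In (2) the balance at an instant $z$ of the window is at most $|\Alive(z,z)|$.

($\Rightarrow$) For (1), rename $v$ to $2$, the $k+1$ skipped values to $1$, and all others to $0$. For (2), choose a minimal set of values whose intervals $[b_u+1,c_u-1]$ contain every instant of the window at least $j+1$ times. Rename these values to $1$ and all others to $0$. The chosen intervals are nonempty, so the balance counts those containing the current instant, except that it does not change at the last action. Suppose more than $2j+2$ of them share an instant. Then one of these is neither among the $j+1$ that start first nor among the $j+1$ that end last. It could be dropped, contradicting minimality.
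\end{proof}

Once dequeues guess their results at invocation, as in~\cite{CHSV}, and one \NULL\ dequeue is marked, both conditions are recognized by finite automata. For completable data-independent implementations, linearizability with respect to $\Q(k,j,\infty)$ with $j\le k$ therefore reduces to state reachability. Bouajjani et al.~\cite{BEEH} proved this for $k=j=0$.

\section{Hardness of the Remaining Cases}\label{sec:hard}

\begin{thm}\label{thm:hard}
Fix $k\ge0$. Given a differentiated history $h$ and a number $L>k$ in unary, each of the following problems is NP-complete.
\begin{description}
\item[(\cF)] For complete $h$, is $h$ linearizable with respect to $\Q^{\mathrm{full}}(k,0,L)$?
\item[(\cN)] For complete $h$, is $h$ linearizable with respect to $\Q(k,L,\infty)$?
\item[(\cP)] For $h$ with pending dequeues allowed, is $h$ linearizable with respect to $\Q(k,0,L)$?
\end{description}
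\end{thm}

The three reductions share one construction. They start from planar monotone 3SAT, which is NP-complete~\cite{dBK}. An instance is a CNF formula $\Phi$ whose clauses have at most three literals, either all positive or all negative, together with a crossing-free drawing. The variables are disjoint segments of a horizontal line. The clauses are horizontal segments, the positive ones on one side of that line and the negative ones on the other. Each clause is joined to each of its variables by a vertical \emph{leg}.

\subsection*{From Formulas to Schedules}

By reflecting the drawing and stretching its two sides independently, we arrange the following. Positive clauses lie above the variables in case \cF, and below them in cases \cN\ and \cP. On each variable, the legs of positive clauses are attached to the left of those of negative clauses. The drawing lies on a grid of polynomial size, the coordinates of all segment ends are multiples of $10$, and there is an empty margin of width $10$.

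Number the grid nodes $1,\dots,N$ row by row, starting at the top left, and let $W$ be the length of a row. For $t>W$, \emph{edge} $t$ is the vertical edge between nodes $t-W$ and $t$.

A \emph{job} has a \emph{span}, which is an interval $[p,q]$ of nodes. A \emph{schedule} gives every job a \emph{date} in $[p,q+1]$, and a job is \emph{early at} $t$ if its date is at most $t$. Let $f(t)$ count the jobs that have $t$ in their span and are early at $t$. With integer offsets $\theta(t)$ chosen below, the \emph{load} of edge $t$ is
\[
\lambda(t)=f(t)-f(t-W)+\theta(t).
\]

In all three cases we create one job for each variable, spanning its segment, and one job with span $\{t\}$ for each interior node $t$ of a leg. On these spans $f$ takes the values $0$ and $1$, and it is nondecreasing along each variable.

Call a leg \emph{satisfied} if, at its variable end, $f=1$ for a positive clause or $f=0$ for a negative one. No variable has satisfied legs of both signs. So $\Phi$ is satisfiable if some schedule gives every clause a satisfied leg. Conversely, a satisfying assignment defines the \emph{intended} dates of these jobs, for which $f$ equals the truth value of each variable on its segment and inside its legs.

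\paragraph{Cases \cF\ and \cN.}
The edge of a leg that touches the clause is its \emph{test}, and its other edges are \emph{wires}. A \emph{probe} is an interval of edge numbers. There is a probe $\{t\}$ for each wire $t$, and a probe for each clause, extending from its first test to its last. The latter contains no other edge of a leg, since the drawing has no crossings. The offsets are
\[
\begin{array}{c|cccc}
\theta & \text{wire} & \text{test of a positive clause} & \text{test of a negative clause} & \text{other edge}\\ \hline
\text{\cF} & 0 & -1 & 0 & -2\\
\text{\cN} & 0 & 1 & 0 & 2
\end{array}
\]

\paragraph{Case \cP.}
Let the $r\le3$ legs of a clause end at its nodes $s_1,\dots,s_r$. List these in increasing order for a positive clause and in decreasing order for a negative one, and put
\[
J_i=[s_1-1-i,\ s_i-1]\quad\text{(positive)},\qquad J_i=[s_i+1,\ s_1+1+i]\quad\text{(negative)}.
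\]
Thus $J_1\subset\dots\subset J_r$. Fix a \emph{pivot} $o\in J_1$. For each $i$, add a pair of jobs: a \emph{short} one with span $J_i$ and a \emph{long} one with span $J_i\cup\{s_i\}$. The \emph{orphan} of the pair is the short job if the clause is positive, and the long job if it is negative.

Let $\nu(t)$ count the intervals $J_i$, over all clauses, that contain $t$, and let $\beta=f-\nu$. An edge is \emph{active} if it lies on a leg or touches a node of $J_r\setminus\{s_1,\dots,s_r\}$ for some clause. On active edges put $\theta(t)=\nu(t-W)-\nu(t)$, so that $\lambda(t)=\beta(t)-\beta(t-W)$. On other edges put $\theta(t)=-6$, so that $\lambda(t)\le0$ always.

\begin{lem}\label{lem:sched}\leavevmode
\begin{description}
\item[(\cF)] If $\Phi$ is satisfiable, some schedule has $\lambda\le0$ everywhere and $\lambda=0$ somewhere in every probe. If some schedule has $\lambda\ge0$ somewhere in every probe, then $\Phi$ is satisfiable.
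\item[(\cN)] $\Phi$ is satisfiable iff some schedule has $\lambda\le0$ somewhere in every probe.
\item[(\cP)] $\Phi$ is satisfiable iff some schedule has $\lambda\le0$ everywhere and gives every clause an orphan that is not early at its pivot.
\end{description}
\end{lem}

\begin{proof}
Consider \cF\ and \cN\ first. For a test, let $\tau$ be the value of $f$ at its end inside the leg if the clause is positive, and of $1-f$ if it is negative. Since $f=0$ on clauses, the test has load $\tau-1$ in case \cF\ and $1-\tau$ in case \cN. Edges outside the legs have load at most $-1$ and at least $1$, respectively. With the intended dates, wires have load $0$ and $\tau$ is the truth value of the literal. This gives the required schedules.

Conversely, the probe of a clause forces $\tau=1$ for one of its tests. The probes of the wires force $f$ to be nondecreasing downwards in case \cF, and nonincreasing downwards in case \cN. By our choice of sides, the leg of that test is satisfied.

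For \cP, call pair $i$ \emph{split} if one of its jobs is early throughout $J_i$ and the other is early nowhere on $J_i$. Suppose all pairs of a clause are split. Then $\beta=0$ on $J_r\setminus\{s_1,\dots,s_r\}$, and $\beta(s_i)$ is $1$ or $0$ according to whether the $i$th long job is early at $s_i$. There are two possibilities for each pair.
\begin{enumerate}
\item[(a)] The orphan is not early at $o$. For a positive clause, the long job is then early at $o<s_i$, so $\beta(s_i)=1$. For a negative clause, the long job is not early at $o>s_i$, so $\beta(s_i)=0$.
\item[(b)] The orphan is early at $o$. For either sign, the long job may then have date $s_i$ or $s_i+1$, so both values of $\beta(s_i)$ are available.
\end{enumerate}
Given a satisfying assignment, take the intended dates and split all pairs. Use (a) for one true literal of each clause and (b) for the others, making $\beta(s_i)$ the truth value of the variable. All active edges then have load $0$.

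Conversely, take a schedule as in the statement. The nodes directly above and below a node of $J_r\setminus\{s_1,\dots,s_r\}$ lie in no span. Its two active edges therefore force $\beta=0$ at that node. We show by downward induction on $i$ that all pairs are split. At either end of $J_i$ we have $\beta=0$ and $\nu=r-i+1$. Each pair with a larger index contributes one to $f$ there, and pairs with a smaller index contribute nothing. So exactly one job of pair $i$ is early at each end of $J_i$, and the pair is split. By assumption some pair of the clause falls under (a). Since $\beta$ is nonincreasing downwards along legs, its leg is satisfied.
\end{proof}

\subsection*{From Schedules to Histories}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For membership in NP, guess a completion and a legal behavior. For hardness, let $k=0$ first.

\emph{Parameters.} Let $G_0(t)$ count the jobs whose span ends before $t$. Under a schedule, $G(t)=G_0(t)+f(t)$ is then the number of all jobs with date at most $t$. Let $\delta=1$ in case \cF\ and $\delta=0$ otherwise. Let $B$ be the number of jobs plus $7$, and put $M=NB+3$ and $L=2WM$. Define $\mu_t=2tM$ for $t\le W$, and
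\[
\mu_t=\mu_{t-W}+L+\theta(t)-G_0(t)+G_0(t-W)+2\delta-1\qquad(W<t\le N).
\]
Then $|\mu_t-2tM|\le NB=M-3$, so the numbers $\gamma_t=(2t-1)M$ satisfy $\mu_{t-1}+3\le\gamma_t\le\mu_t-3$. Put $E_t=\mu_t-\delta$. Put $D_t=\mu_{t-W}-1+\delta$ for $t>W$, and $D_t=0$ for $t\le W$. For every schedule and every $t>W$,
\begin{equation}\label{eq:size}
E_t-D_t+G(t)-G(t-W)=L+\lambda(t).
\end{equation}

\emph{The history.} One thread, the \emph{driver}, enqueues the \emph{anchors} $1,\dots,E_N$ in order and dequeues them in order. At \emph{checkpoint} $t$, for $t=1,\dots,N$, it is between calls and has performed exactly $E_t$ enqueues and $D_t$ dequeues. Between consecutive checkpoints it performs the dequeues first in cases \cF\ and \cP, which is possible as $D_{t+1}\le E_t$. In case \cN\ it performs the enqueues first. After checkpoint $N$ it dequeues the remaining anchors. All other events run in threads of their own.
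\begin{itemize}
\item A job with span $[p,q]$ is a fresh value. Its enqueue is invoked just before the driver's $\enq(\gamma_p)$ and responds just after $\enq(\gamma_{q+1})$. Its dequeue is invoked just before $\deq(\gamma_p)$ and responds just after $\deq(\gamma_{q+1})$. Orphans get no dequeue.
\item A probe $[t_1,t_2]$ is an event invoked at checkpoint $t_1$ and responding at checkpoint $t_2$. In case \cF\ it is an enqueue of a fresh value that returns \FULL. In case \cN\ it is a \NULL\ dequeue.
\item In case \cP, a clause with $r$ legs gets $r$ pending dequeues. Of these, $r-1$ are invoked just before $\deq(\gamma_p)$, where $p$ is the first node in the spans of its jobs. The last is invoked just after $\deq(\mu_o)$ responds.
\end{itemize}
The history has polynomial size. We show that it is linearizable iff $\Phi$ is satisfiable.

($\Leftarrow$) Take the schedule given by Lemma~\ref{lem:sched}. Enqueue the jobs of date $t$ immediately after $\enq(\gamma_t)$, and dequeue them in the same order immediately after $\deq(\gamma_t)$. This respects FIFO order and the windows. In case \cP, an orphan with date greater than $o$ uses the last pending dequeue of its clause, and the other orphans use the earlier ones.

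By~\eqref{eq:size}, the queue has size $L+\lambda(t)$ at checkpoint $t>W$. At earlier checkpoints it has size $E_t\le L$. In cases \cF\ and \cP\ the size first falls and then rises between checkpoints, so it never exceeds $L$. Put each probe at one of its checkpoints with $\lambda=0$ in case \cF, or with $\lambda\le0$ in case \cN. The resulting behavior is legal.

($\Rightarrow$) Take a linearization. Let the date of a job be the least $t$ such that the job is enqueued before anchor $\mu_t$. Its window forces this date into $[p,q+1]$, so we obtain a schedule. Only the driver can dequeue anchors, since each is enqueued once.

Let $\delta=0$. Whenever at least $E_t$ anchors have been enqueued and at most $D_t$ dequeued, the queue contains anchors $\mu_{t-W}$ and $\mu_t$ and everything enqueued between them. By~\eqref{eq:size}, its size is then at least $L+\lambda(t)$. In case \cP\ we apply this at each checkpoint and get $\lambda\le0$ everywhere. In case \cN\ the driver enqueues first, so every moment from checkpoint $t_1$ to checkpoint $t_2$ meets this condition for some $t\in[t_1,t_2]$. Hence every probe contains an edge with $\lambda\le0$.

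Let $\delta=1$. Whenever at most $E_t$ anchors have been enqueued and at least $D_t$ dequeued, the queue contains only values enqueued strictly between anchors $\mu_{t-W}$ and $\mu_t$. Its size is then at most $L+\lambda(t)$. Now the driver dequeues first, so every moment of a probe meets this condition for some $t$ in the probe. Hence every probe contains an edge with $\lambda\ge0$.

It remains to treat the orphans in case \cP. The jobs of different clauses occupy disjoint intervals of nodes, which orders the clauses. Consider a clause with $r$ legs and pivot $o$, and suppose the earlier clauses have $R$ orphans in total. Exactly $R+r-1$ pending dequeues are invoked before $\deq(\mu_o)$ responds. They must remove every orphan that is early at $o$, including those $R$. So some orphan of this clause is not early at $o$. In all three cases, Lemma~\ref{lem:sched} shows that $\Phi$ is satisfiable.

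\emph{General $k$.} Enqueue $k$ fresh values before the whole history, dequeue them in order after it, and increase $L$ by $k$. These values occupy the front of the queue throughout the original history. Every successful dequeue there must take the oldest of the other values, so the problem is the one for $k=0$.
\end{proof}

If one of these problems were characterized by violations that can be written down and verified in polynomial time, it would lie in coNP, and NP would equal coNP.

\section{Related Work}\label{sec:related}

The aspect-oriented method, its four violations and the notion of a completable implementation are due to Chakraborty et al.~\cite{CHSV}. Section~\ref{sec:hw} adapts their argument for the Herlihy--Wing queue. Their sufficiency proof orders the enqueues and removes one event at a time. Ours places all events at once and does not use their theorem.

The method has been carried to other data types, among them stacks~\cite{DHK,BEEH}, registers and mutexes~\cite{BEEH}, and priority queues~\cite{BEW}. Haas et al.~\cite{Haas} adapt it to local linearizability, which weakens the consistency condition and keeps the FIFO specification. We keep linearizability and vary the specification. Relaxed queues were developed by Afek et al.~\cite{AKY}, Henzinger et al.~\cite{HKPSS} and Kirsch et al.~\cite{KLP}. We know of no earlier exact characterization by violations for out-of-order or bounded queues.

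For the unbounded FIFO queue, Gibbons et al.~\cite{GBP}, Abdulla et al.~\cite{AGJKM} and Lee and Mathur~\cite{LM25} give efficient tests for differentiated histories. The critical pairs of~\cite{AGJKM}, which compare the inner interval of one value with the outer interval of another, are the case $k=0$ of our formulation of \VOrd. The algorithm of~\cite{LM25} also supports a peek method, which we do not treat. With repeated values the problem is NP-complete~\cite{GBP}, though fixed-parameter tractable in the number of threads~\cite{LM26}. The hardness in Theorem~\ref{thm:hard} has a different cause, as all values there are distinct.

The view of FIFO order as the absence of nested intervals is familiar from queue layouts of graphs~\cite{HR}. Bounding the size of a FIFO queue is akin to bounding the bandwidth of an interval graph~\cite{KV}, and to bounding the staleness of reads from a register, studied by Golab et al.~\cite{GLLN}.

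\section{Conclusion}\label{sec:concl}

Five violations characterize linearizability of complete queue histories for every capacity and every degree of out-of-order relaxation. Relaxation only changes two thresholds, while capacity requires counting over a set of moments. Reporting fullness, relaxing emptiness beyond order, and combining capacity with pending dequeues each make the problem NP-complete.

We leave two questions open. Our reductions let the threshold $L$ grow, so they do not settle those three problems for a fixed $L$. Also, we decide \VCap\ for a single history, but we do not know whether its absence is decidable for finite-state implementations with unboundedly many threads.

\end{document}
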